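\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{$Q$-Ising neural network dynamics:\\ an exact solution for general architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The parallel dynamics of $Q$-Ising neural networks near saturation is solved for an architecture given by a prescribed matrix of connection weights. Only bounds on the size of these weights are required. They need not be symmetric, random or homogeneous, and the connectivity may diverge arbitrarily slowly with the size of the network. A recursive scheme is obtained for the distribution of the local field, in which a single resolvent determines both the feedback and the Gaussian noise. The scheme is proved for any fixed number of time steps, any $Q$ and any temperature including zero. The error is a negative power of the number of patterns, uniformly in the architecture. For homogeneous networks the wiring enters only through the weights of its loops and of its common ancestors. The diluted, layered and fully connected models are special cases, as are lattices with long-range connections.
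\end{abstract}

\section{Introduction}

Attractor networks of multistate neurons serve as associative memories for patterns with grey levels. The standard example is the $Q$-Ising network, which ranges from the Hopfield model ($Q=2$) to the analog network ($Q=\infty$). When the number of patterns is comparable to the number of connections per neuron, the patterns that are not being retrieved produce a noise of order one. The statistics of this noise depend on how the network is wired.

So far this dependence has been worked out one architecture at a time. Closed recursions are known for the asymmetric extremely diluted (AED) network \cite{DGZ} and the layered feedforward (LF) network \cite{DKM}. Boll\'e, Jongen and Shim \cite{BJS} combined these with the symmetric extremely diluted (SED) and fully connected (FC) networks in one signal-to-noise scheme, with binary coefficients selecting the architecture. For symmetric networks their scheme was later found to omit the response to earlier fields, so that it gives the overlap exactly only up to the third step \cite{BBV,BEV}. The full equations follow from generating functionals \cite{GDM,Coolen}, and for $Q$-Ising neurons they have been extended to random dilution of any strength and symmetry \cite{BEV}. These calculations are formal.

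For structured wiring there are replica theories of the equilibrium state \cite{CG,OT}. There are also rigorous conditions for error correction on general graphs \cite{KP,LV}. Neither gives the evolution of the order parameters near saturation.

Rigorous results on that evolution come from the theory of iterative algorithms \cite{Bolt,BM,CCM}. Han \cite{Han} obtains site-by-site equations with error bounds for smooth updates and matrices with independent entries, and Hachem \cite{Hachem} allows sparse matrices of that kind. Discontinuous updates have been treated for dense Gaussian matrices \cite{Yang,RTA}. Gorini et al.\ \cite{GJKP} describe polynomial updates for symmetric matrices of bounded norm, once the limits of all graph polynomials of the matrix are known. The FC network fits the setting of independent entries, because its dynamics consists of multiplications by the pattern matrix and its transpose. A general wiring destroys this factorization. The couplings are then dependent, and their matrix need be neither symmetric nor bounded in norm.

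In this paper we solve the dynamics for a general matrix of connection weights. We know of no earlier derivation of the resulting scheme, formal or rigorous. We prove it for the actual discrete neurons and patterns. As special cases it establishes the equations of \cite{BEV} over the whole range of dilution, without self-couplings, and solves lattice networks with long-range connections. It also identifies the time at which the local field ceases to be Gaussian.

The proof makes precise the splitting of the residual overlap used in \cite{BJS,BBV}, which is related to the cavity method of \cite{Clark}. Its main tool is a bound on the joint sensitivity of a neuron to any finite set of pattern components. Bounds in a similar spirit occur for independent entries in \cite{CL,Han}. We also borrow the fluctuation averaging argument of random matrix theory \cite{EKYY}. Discontinuities are removed by smoothing and counting threshold crossings, as in \cite{RTA}, but the operator norm bound used there has to be replaced.

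Section~\ref{sec:model} defines the model. Section~\ref{sec:solve} states the scheme and compares architectures, and Section~\ref{sec:proof} contains the proofs. Section~\ref{sec:con} discusses the scope of the result. The appendix deals with random dilution.

\section{$Q$-Ising neural networks}\label{sec:model}

The neurons $\sigma_i$, $i=1,\dots,N$, have states $-1=s_1<\dots<s_Q=1$. The network stores a condensed pattern $\xi^0$ and $p$ non-condensed patterns $\xi^1,\dots,\xi^p$. The components of the latter are independent, lie in $[-1,1]$, and have mean zero and variance $A>0$. The architecture is a deterministic real $N\times N$ matrix $K$. The couplings and local fields are
\begin{equation}\label{eq:J}
J_{ij}=\frac{K_{ij}}{A}\sum_{\mu=0}^p\xi_i^\mu\xi_j^\mu ,\qquad h_i(t)=\sum_jJ_{ij}\sigma_j(t).
\end{equation}
The parallel dynamics is
\begin{equation}\label{eq:dyn}
\sigma_i(t+1)=g(h_i(t),z_i(t)),
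\end{equation}
where the thermal noises $z_i(t)$ are independent and uniform on $(0,1)$. We only assume that the gain function $g$ is measurable and that $g(\cdot,z)$ is non-decreasing, with limits $\pm1$ at $\pm\infty$. The argument $z$ will often be suppressed.

At zero temperature $g$ is the staircase that jumps from $s_k$ to $s_{k+1}$ at $b(s_k+s_{k+1})$, where $b>0$ is the gain parameter. At inverse temperature $\beta>0$, $g(h,\cdot)$ is the quantile function of the distribution proportional to $\exp[\beta s(h-bs)/2]$. Analog neurons are covered as well.

We collect the data of site $i$ in $\omega_i=(\xi_i^0,\sigma_i(0),z_i(0),z_i(1),\dots)$, with $\xi_i^0,\sigma_i(0)\in[-1,1]$ independent of the thermal noise. The $\omega_i$ are independent of each other and of the non-condensed patterns. They need not have the same law, so the initial overlap may vary in space.

An architecture is called \emph{admissible}, with constant $\kappa\ge1$, if for all sites
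\begin{gather}
K_{ii}=0,\qquad |K_{ij}|\le\frac\kappa p,\qquad \sum_j|K_{ij}|\le\kappa,\qquad\sum_j|K_{ji}|\le\kappa,\label{eq:A1}\\
p\sum_jK_{ij}^2\,\E[\sigma_j(0)^2]\ge\frac1\kappa .\label{eq:A2}
\end{gather}
These conditions imply $N\ge p/\kappa^3$, but put no upper bound on $N$. For example, take any directed graph with $C$ incoming and $C$ outgoing connections per site, each of weight $1/C$. It is admissible if the load $p/C$ stays away from $0$ and $\infty$ and the initial activity stays away from $0$.

Retrieval is measured by the main overlap $(NA)^{-1}\sum_i\xi_i^0\sigma_i(t)$ and the activity $N^{-1}\sum_i\sigma_i(t)^2$. Throughout, $T$ is a fixed final time.

\section{Solving the dynamics}\label{sec:solve}

\subsection{Correlations}

Feedback loops and common ancestors are the two sources of correlations distinguished in \cite{BJS}. For a general architecture we measure them by
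\begin{equation}\label{eq:weights}
\ell_n(i)=p\,(K^n)_{ii},\qquad \lambda_{n,n'}(i)=p\sum_j(K^n)_{ij}(K^{n'})_{ij}.
\end{equation}
The first is the weight of the directed loops of length $n$ through $i$. The second is the weight of the pairs of paths, of lengths $n$ and $n'$, that reach $i$ from a common ancestor. In an inhomogeneous network each path must also be weighted by the responses of the neurons along it. The scheme below sums all such paths.

\subsection{Recursive scheme}

To each site we attach an effective neuron, with $\sigma_i^*(0)=\sigma_i(0)$ and
\begin{equation}\label{eq:eff}
\begin{split}
h_i^*(t)&=\xi_i^0M_i(t)+\zeta_i(t)+\sum_{s<t}\Gamma_i(t,s)\sigma_i^*(s),\\
\sigma_i^*(t+1)&=g(h_i^*(t),z_i(t)).
\end{split}
\end{equation}
Here $\zeta_i$ is a centred Gaussian process with covariance $V_i(t,s)$, independent of $\omega_i$. We call $(M_i,\Gamma_i,V_i)$ the \emph{field parameters}. The \emph{order parameters} are the overlap, the correlation and the response,
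\begin{equation}\label{eq:order}
m_i(t)=\frac{\E[\xi_i^0\sigma_i^*(t)]}A,\quad a_i(t,s)=\E[\sigma_i^*(t)\sigma_i^*(s)],\quad G_i(t,s)=\frac{\partial\,\E[\sigma_i^*(t)]}{\partial\vartheta(s)}\bigg|_{\vartheta=0},
\end{equation}
where $\vartheta$ is a deterministic shift of $\zeta_i$ at fixed field parameters. Thus $G_i(t,s)=0$ for $s\ge t$.

Let $K$ and $G$ act on functions of site and time by $(Kf)_i(t)=\sum_jK_{ij}f_j(t)$ and $(Gf)_i(t)=\sum_sG_i(t,s)f_i(s)$. Define
\begin{equation}\label{eq:R}
R=(1-KG)^{-1}K=\sum_{n=0}^T(KG)^nK .
\end{equation}
Each block $R_{ij}$ is a lower triangular matrix in time, with diagonal entries $K_{ij}$. The scheme is closed by
\begin{equation}\label{eq:close}
M_i=\sum_jK_{ij}m_j,\qquad \Gamma_i=p\,R_{ii},\qquad V_i=p\sum_jR_{ij}\,a_j\,R_{ij}^\top .
\end{equation}
It is explicit. The order parameters up to time $t$ give the field parameters up to time $t$, and these give the order parameters at time $t+1$.

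We write $\sigma_i,h_i$ for the trajectories up to time $T$. A \emph{test function} is a measurable function $\phi(\omega,\sigma,h)$ that is bounded by $1$ and is $1$-Lipschitz in $(\sigma,h)\in\mathbb R^{2T+2}$. To accommodate random graphs we allow some exceptional sites.

\begin{theorem}
There are $c,\gamma>0$, depending only on $\kappa,A,g$ and $T$, with the following property. Let $K$ be admissible. Let the network be built on a matrix $\tilde K$ that differs from $K$ in at most $\rho N$ rows. Then for all test functions $\phi_1,\dots,\phi_N$,
\begin{equation}\label{eq:main}
\E\left|\frac1N\sum_i\Big(\phi_i(\omega_i,\sigma_i,h_i)-\E\,\phi_i(\omega_i,\sigma_i^*,h_i^*)\Big)\right|\le c\left(\frac1p+\rho\right)^{\gamma},
\end{equation}
where the effective neurons are those of $K$.

Suppose moreover that $\rho=0$, and that $g$ and $\phi$ have derivatives of every order in $(\sigma,h)$, each uniformly bounded. Then at every single site
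\begin{equation}\label{eq:site}
|\E\,\phi(\omega_i,\sigma_i,h_i)-\E\,\phi(\omega_i,\sigma_i^*,h_i^*)|\le c\,p^{-1/2},
\end{equation}
with $c$ depending also on these bounds.
\end{theorem}

In particular, the main overlap and the activity are self-averaging. They are given by the site averages of $m_i(t)$ and $a_i(t,t)$.

\subsection{Comparison of architectures}

Consider a sequence of admissible architectures with fixed $\kappa$ and $p\to\infty$. Call it \emph{homogeneous} if $\sum_jK_{ij}\to1$, $\ell_n(i)\to\ell_n$ and $\lambda_{n,n'}(i)\to\lambda_{n,n'}$ for $n,n'\le T+1$. Convergence is meant in the mean over sites, that is, $N^{-1}\sum_i|\ell_n(i)-\ell_n|\to0$ and so on.

\begin{corollary}
Let the sequence be homogeneous, let $\rho\to0$, and let all $\omega_i$ have one fixed law. Then the left-hand side of \eqref{eq:main} tends to zero when every site is given the same effective neuron, defined by $M=m$ and
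\begin{equation}\label{eq:hom}
\Gamma=\sum_{n\ge1}\ell_{n+1}G^n,\qquad V=\sum_{n,n'\ge0}\lambda_{n+1,n'+1}\,G^na\,(G^\top)^{n'} .
\end{equation}
\end{corollary}

The weights $\ell$ and $\lambda$ thus take the place of the binary coefficients of \cite{BJS}. For positive initial activity and load $\alpha\in(0,\infty)$ they are as follows.
\[
\begin{array}{l|cccc}
 &\ell_2&\ell_n\ (n\ge3)&\lambda_{1,1}&\lambda_{n,n'}\ (n+n'\ge3)\\\hline
\text{FC}&\alpha&\alpha&\alpha&\alpha\\
\text{SED}&\alpha&0&\alpha&0\\
\text{LF}&0&0&\alpha&\alpha\,\delta_{n,n'}\\
\text{AED}&0&0&\alpha&0\\
\text{random dilution}&\alpha\tau&\alpha\nu&\alpha&\alpha\nu\\
\text{lattice}&\alpha k^{*2}(0)&\alpha k^{*n}(0)&\alpha\int k^2&\alpha\int k^{*n}k^{*n'}
\end{array}
\]

For random dilution the mean connectivity $C$ diverges, with $p/C\to\alpha$ and $C/N\to\nu\in[0,1]$. The probability that a connection is reciprocated tends to $\tau$. This row is derived in the appendix. It contains FC ($\nu=\tau=1$), SED ($\nu=0$, $\tau=1$) and AED ($\nu=\tau=0$), and it gives
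\begin{equation}
\begin{split}
\Gamma&=\alpha\left[(\tau-\nu)G+\nu\,G(1-G)^{-1}\right],\\
V&=\alpha\left[(1-\nu)a+\nu(1-G)^{-1}a(1-G^\top)^{-1}\right].
\end{split}
\end{equation}
These are the equations found formally in \cite{BEV}. Keeping only the entries $\chi(t)=G(t+1,t)$ of the response is the approximation made in \cite{BJS}, as explained in \cite{BBV}. The extremely diluted equations hold whenever $1\ll C\ll N$. The condition $C^{2t}\ll N$, which makes the clusters of ancestors disjoint, is not needed.

Randomness of the wiring is not needed either. Take an undirected $C$-regular graph with weights $1/C$ and $p/C\to\alpha$, in which distinct sites share $o(C)$ neighbours. The hypercube is an example. Here $(K^2)_{ii}=1/C$ and $(K^2)_{ji}=o(1/C)$ for $j\ne i$. Hence $\ell_n(i)=p\sum_j(K^{n-2})_{ij}(K^2)_{ji}\to0$ for $n\ge3$. Since $\lambda_{n,n'}=\ell_{n+n'}$ for symmetric $K$, all such graphs have the SED dynamics.

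For LF we arrange $T+2$ layers of $C$ neurons in a ring, with $p/C\to\alpha$. Each neuron receives weight $1/C$ from every neuron of the preceding layer. Layer $t$ at time $t$ is then in the same state as in the feedforward network. Paths of different lengths start in different layers, which gives the row in the table.

For the lattice, let $k$ be a continuous probability density on $\mathbb R^d$ with compact support, not necessarily even. Put $K_{ij}=r^{-d}k((i-j)/r)$ for $i\ne j$, on a torus whose side divided by $r$ diverges, and let $p/r^d\to\alpha$. The quantities \eqref{eq:weights} are then Riemann sums, and $k^{*n}$ denotes the $n$-fold convolution. Unlike in the other rows, the weights now vary with the length of the paths.

Finally we ask when the noise is Gaussian. Put $\pi(t,s)=\chi(s)\cdots\chi(t-1)$, with $\pi(t,t)=1$. If all $\ell_n$ vanish then $\Gamma=0$, and the $\chi(t)$ are the only non-zero responses. The field is then the signal plus Gaussian noise of covariance
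\begin{equation}
V(t,t')=\sum_{s\le t}\sum_{s'\le t'}\lambda_{t-s+1,\,t'-s'+1}\,\pi(t,s)\,\pi(t',s')\,a(s,s').
\end{equation}
This gives the known formulas $V(t,t)=\alpha a(t,t)$ for AED and $V(t,t)=\alpha a(t,t)+\chi(t-1)^2V(t-1,t-1)$ for LF.

Otherwise let $\ell_{n+1}$ be the first non-zero loop weight. The noise is Gaussian before time $n$, while
\[
h^*(n)=\xi^0m(n)+\zeta(n)+\ell_{n+1}\,\pi(n,0)\,\sigma(0).
\]
Each $\chi(t)$ is positive, being the mean of the integral of a Gaussian density against the measure $dg$. A Gaussian variable plus an independent, bounded, non-constant one is not Gaussian. Therefore, unless $\sigma(0)$ is a function of $\xi^0$, the field conditioned on $\xi^0$ ceases to be Gaussian exactly at time $n$.

\section{Derivation of the scheme}\label{sec:proof}

Constants $c$ may change from line to line. They never depend on $N$, $p$, $K$, or the labels of sites and patterns. For $0<\delta\le1$ let $g_\delta$ be the convolution of $g(\cdot,z)$ with a fixed smooth probability density on $[-1,1]$, rescaled to $[-\delta,\delta]$. Put $g_0=g$. Constants do not depend on $\delta$ either. Monotonicity gives
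\begin{equation}\label{eq:moll}
g(x-\delta)\le g_\delta(x)\le g(x+\delta),\qquad\int[g_\delta(x+r)-g_\delta(x-r)]\,dx=4r .
\end{equation}

\subsection{The effective neuron}

\begin{lemma}\label{lem:bounds}
For $0\le\delta\le1$ the scheme with gain $g_\delta$ is well defined. All its order and field parameters are bounded by $c$, the eigenvalues of $V_i$ are at least $1/c$, and
\begin{equation}\label{eq:Rb}
|R_{ij}(t,s)|\le c/p,\qquad\sum_j|R_{ij}(t,s)|\le c .
\end{equation}
\end{lemma}

\begin{proof}
At time $0$ this follows from \eqref{eq:A1} and \eqref{eq:A2}. Suppose it holds up to time $t-1$. Differentiating the Gaussian density shows that $G_j(t,\cdot)$ exists and satisfies
\begin{equation}\label{eq:stein}
\sum_{s'<t}V_j(s,s')G_j(t,s')=\E[\zeta_j(s)\sigma_j^*(t)],\qquad s<t .
\end{equation}
So $G_j$ is bounded up to time $t$. Let $W=\sum_{n=1}^{T+1}|K|^n$, where $|K|$ has entries $|K_{ij}|$. The entries of $W$ are at most $c/p$, and its row and column sums are at most $c$. Since $|R_{ij}(t,s)|\le cW_{ij}$, all the upper bounds follow.

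Now condition on $\omega_j$ and $\zeta_j(0),\dots,\zeta_j(t-2)$. This fixes $\sigma_j^*(s)$ for $s<t$. It leaves $h_j^*(t-1)$ Gaussian, with variance in $[1/c,c]$ and with a mean whose second moment is at most $c$. Choose a constant $L$ so that, with probability at least $1/2$, this mean lies in $[-L,L]$ and $\pm g(\pm(L-1),z_j(t-1))\ge1/2$ for both signs. On that event, each of $\sigma_j^*(t)\ge1/2$ and $\sigma_j^*(t)\le-1/2$ has conditional probability at least $1/c$. The conditional variance of $\sigma_j^*(t)$ is thus at least $1/c$ on average, so
\[
x^\top a_jx\ge x_t^2/c\qquad\text{for all }x=(x_0,\dots,x_t).
\]
Since $(R_{ij}^\top x)_t=K_{ij}x_t$, equations \eqref{eq:close} and \eqref{eq:A2} give $x^\top V_ix\ge x_t^2/c$. Adding time $t$ therefore multiplies $\det V_i$ by at least $1/c$. Together with the upper bound, this bounds the eigenvalues from below.
\end{proof}

\begin{lemma}\label{lem:cont}
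(a) Take two effective neurons with the same $\omega$ and with gains $g$ and $g_\delta$. Suppose that up to time $t$ their field parameters obey the bounds of Lemma~\ref{lem:bounds} and differ by at most $d$. Then their order parameters up to time $t+1$ differ by at most $c(d+\delta)$. So do the means of any test function of the trajectory up to time $t$.

(b) Suppose two bounded families of order parameters differ by at most $d_j$ at site $j$. Then the right-hand sides of \eqref{eq:close} differ, on average over $i$, by at most $cN^{-1}\sum_jd_j$.
\end{lemma}

\begin{proof}
(a) For fixed $\omega$ the map $\zeta\mapsto h^*$ is a composition of shears, so it preserves Lebesgue measure. Hence $h^*$ has the conditional density
\[
\mathcal N_V\big(h-\xi^0M-\Gamma\sigma[h]\big),
\]
where $\mathcal N_V$ is the centred Gaussian density and $\sigma[h]$ is the trajectory that the gain function produces from $h$. The two densities differ by at most
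\[
c\,e^{-|h|^2/c}\Big(d+\sum_{s\le t}|g-g_\delta|(h(s))\Big).
\]
By \eqref{eq:moll}, $\int|g-g_\delta|\le4\delta$. The claim therefore holds for the mean of any function whose size and Lipschitz constant in $\sigma$ are at most $c(1+|h|)$. This covers the test functions, $m$ and $a$, and by \eqref{eq:stein} also $G$.

(b) Telescoping in \eqref{eq:R} shows that $R_{ij}$ changes by at most $c\sum_kW_{ik}d_kW_{kj}$. So the right-hand sides at site $i$ change by at most $c\sum_kW_{ik}d_k$. Now sum over $i$.
\end{proof}

Applying (a) and (b) alternately shows that the effective neurons with gain $g_\delta$ satisfy
\begin{equation}\label{eq:effdelta}
\frac1N\sum_i\big|\E\,\phi_i(\omega_i,\sigma_i^{*\delta},h_i^{*\delta})-\E\,\phi_i(\omega_i,\sigma_i^*,h_i^*)\big|\le c\delta .
\end{equation}

The same argument with $\delta=0$ deduces the Corollary from the Theorem. Suppose the field parameters before time $t$ converge in the mean to the homogeneous ones. The limits inherit the bounds of Lemma~\ref{lem:bounds}. By (a) the order parameters up to time $t$ converge in the mean, and by (b) they may be replaced by their limits in \eqref{eq:close}. For a site-independent response, $R_{ij}=\sum_n(K^{n+1})_{ij}G^n$. This gives \eqref{eq:hom} up to time $t$ and completes the induction.

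\subsection{Sensitivity to the patterns}

Fix $\delta>0$ and put $\ep=p^{-1/2}$. We write $F\prec\theta$ if $\|F\|_q\le(2/\delta)^c\theta$ for every finite $q$, where $\|\cdot\|_q$ is the $L^q$ norm. Here $c$ may also depend on $q$, on the order of a derivative, and on the number of elements of the sets $S,U$ below. All such bounds are uniform in the labels. A function $\psi(x,\omega_j)$ is called \emph{smooth} if its supremum norm and those of all its $x$-derivatives are $\prec1$.

Regard the sites and the non-condensed patterns as the vertices of a complete bipartite graph. The edge $e=j\mu$ carries the variable $X_e=\xi_j^\mu/\sqrt A$. In addition, each site $j$ has a \emph{tag}, which carries $\omega_j$. For an edge $e$, let $Z_eF$ be $F$ with $X_e$ set to zero. For a tag, let $Z_eF$ be $F$ with $\omega_j$ set to a fixed value. Put $\Delta_e=1-Z_e$. All these operators are commuting projections, and $Z_S$, $\Delta_S$ denote their products over a set $S$. We have
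\begin{equation}\label{eq:prod}
\Delta_S(FH)=\sum_{U\subset S}(\Delta_UF)(Z_U\Delta_{S\setminus U}H),\qquad Z_U=\prod_{e\in U}(1-\Delta_e).
\end{equation}

A finite set $S$ of edges and tags is viewed as a graph whose vertices are the endpoints of the edges and the tagged sites. Let $|S|$ be its number of \emph{edges}. For a set $B$ of one or two vertices define
\[
d_B(S)=|S|+\#\{\text{connected components of $S$ disjoint from $B$}\}.
\]
We call $F$ \emph{local at $B$} if
\begin{equation}\label{eq:local}
\Delta_SF\prec\ep^{d_B(S)}\qquad\text{for all }S,\text{ including }S=\emptyset .
\end{equation}
Thus one pattern component changes $F$ by order $\ep$ if it touches $B$, and by order $\ep^2$ otherwise. Locality at $B$ implies locality at any larger set.

Adding an edge lowers the number of counted components by at most one, so $d_B$ is non-decreasing in $S$. It is also subadditive, because each counted component of a union contains a counted component of one of the parts. By \eqref{eq:prod}, locality at $B$ is therefore preserved by sums, products and the operators $Z_e$.

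\begin{lemma}\label{lem:chain}
If the components of $F=(F_1,\dots,F_k)$ are local at $j$ and $\psi$ is smooth, then $\psi(F,\omega_j)$ is local at $j$.
\end{lemma}

\begin{proof}
The tag at $j$ does not affect $d_j$, and its operator $Z$ produces a quantity of the same form. So we may assume that $S$ does not contain this tag. For $x\in[0,1]^S$ put $F(x)=\prod_{e\in S}(1-x_e\Delta_e)F$. Up to a sign, $\Delta_S\psi(F,\omega_j)$ is the integral over the cube of the mixed derivative $\partial_S\psi(F(x),\omega_j)$. By the chain rule, this derivative is a sum over the partitions of $S$. Each term is a derivative of $\psi$ times one factor $\partial_UF_l(x)$ for each block $U$. Monotonicity gives $\partial_UF_l(x)\prec\ep^{d_j(U)}$. H\"older's inequality and subadditivity finish the proof.
\end{proof}

In the next two lemmas $v$ is a vertex and $u$ runs over the vertices of the other type. The deterministic weights $w_u$ satisfy
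\begin{equation}\label{eq:w}
|w_u|\prec\ep,\qquad\sum_u|w_u|\prec\ep^{-1}.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $f_e=X_e$ for all edges, or $f_e=X_e^2-1$ for all edges.

(a) Let $I$ be a set of vertices $u$. Suppose that $\Delta_UH_u\prec\theta\ep^{|U|}$ for all $u\in I$ and all sets $U$ of edges from $v$ to $I$. Then $\sum_{u\in I}w_uf_{vu}H_u\prec\theta$.

(b) If each $F_u$ is local at $\{u,v\}$, then $\sum_uw_uf_{vu}F_u$ is local at $v$.
\end{lemma}

\begin{proof}
(a) Expand an even moment of order $q$ as a sum over tuples $(u_1,\dots,u_q)$. Let $U$ consist of the edges $vu_r$ for which $u_r$ occurs only once. For $e\in U$ the variable $f_e$ is centred and independent of anything to which $Z_e$ has been applied. Hence
\[
\E\Big[\prod_rf_{vu_r}\prod_rH_{u_r}\Big]=\E\Big[\prod_rf_{vu_r}\;\Delta_U\prod_rH_{u_r}\Big]\prec\theta^q\ep^{|U|},
\]
where the bound comes from \eqref{eq:prod}. Now sum $\prod_r|w_{u_r}|$ over the tuples with a given pattern of coincidences. By \eqref{eq:w}, an index occurring once contributes $\prec\ep^{-1}$ and a repeated index contributes $\prec1$. So the moment is $\prec\theta^q$.

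(b) Apply $\Delta_S$ to the sum. Boundedly many $u$ are vertices of $S$. With $e=vu$, each of them contributes $\prec\ep^{1+d_{\{u,v\}}(S\setminus e)}$. This exponent is at least $d_v(S)$. Indeed, if $e\notin S$, at most one component of $S$ contains $u$. If $e\in S$, every component of $S$ avoiding $v$ is a component of $S\setminus e$ avoiding both $u$ and $v$.

Let $I$ be the set of the remaining $u$, and put $H_u=\Delta_SF_u$. A component of $S$ avoiding $v$ meets neither $I$ nor any edge from $v$ to $I$. Hence $d_{\{u,v\}}(S\cup U)\ge d_v(S)+|U|$, and (a) applies with $\theta=\ep^{d_v(S)}$.
\end{proof}

We need approximate identities that remain valid after taking differences. A \emph{forest} is a set $S$, possibly empty, without tags or cycles. For an edge $e$ we write
\begin{align*}
F\simeq F'&\quad\text{if}\quad\Delta_S(F-F')\prec\ep^{|S|+1}\ \text{ for every forest }S,\\
F\simeq_eF'&\quad\text{if}\quad\Delta_S(F-F')\prec\ep^{|S\setminus e|+1}\ \text{ whenever }S\cup e\text{ is a forest}.
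\end{align*}
Either relation implies $F-F'\prec\ep$. The following rules hold.
\begin{itemize}
\item[(R1)] Both relations are preserved by deterministic linear combinations of total absolute weight $\prec1$, and by multiplication with a local quantity. The relation $\simeq_e$ is also preserved by multiplication with $X_e$.
\item[(R2)] If $F\simeq F'$, then $\ep^{-1}\Delta_eF\simeq_e\ep^{-1}\Delta_eF'$. If $F$ is local, then $Z_eF\simeq_eF$.
\item[(R3)] Let the vectors $F,F'$ be local at $j$ and let $\psi$ be smooth. If $F\simeq F'$, then $\psi(F,\omega_j)\simeq\psi(F',\omega_j)$. Moreover $\ep^{-1}\Delta_e\psi(F,\omega_j)\simeq_e\nabla\psi(F,\omega_j)\cdot\ep^{-1}\Delta_eF$.
\end{itemize}
Rules (R1) and (R2) follow from the definitions, from \eqref{eq:prod}, and from $\Delta_S(X_eF)=X_e\Delta_{S\setminus e}F$. For (R3) use Taylor's formula with integral remainder, whose coefficients are local by Lemma~\ref{lem:chain}. In the first claim they multiply $F-F'$, so (R1) applies. In the second they multiply $\ep^{-1}\Delta_eF_l\,\Delta_eF_{l'}$, which is $\simeq_e0$ by \eqref{eq:prod}.

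The next lemma extracts the feedback from a sum.

\begin{lemma}\label{lem:cav}
Let each $F_u$ be local at $u$, and put
\[
Y=\sum_uw_uX_{vu}F_u,\qquad Y^\circ=\sum_uw_uX_{vu}Z_{vu}F_u .
\]
(a) For every edge $e=vu$ we have $\ep^{-1}\Delta_eY^\circ\simeq_e\ep^{-1}w_uX_eF_u$.

(b) Suppose that $\ep^{-1}\Delta_eF_u\simeq_eX_eL_u$ for every $e=vu$, with $L_u$ local at $\{u,v\}$. Then $Y\simeq Y^\circ+\ep\sum_uw_uL_u$.
\end{lemma}

\begin{proof}
(a) By (R1) and (R2), the term $u$ of $Y^\circ$ gives the right-hand side. It remains to show that $\Delta_S$ applied to the other terms is $\prec\ep^{|S|+1}$, for every forest $S$ containing $e$. Let $u'\ne u$ and $e'=vu'$.

If $u'$ is a vertex of $S$ and $e'\notin S$, the extra factor $\ep$ comes from $w_{u'}$. If $e'\in S$, removing $e'$ separates $u'$ from $e$, because $S$ has no cycle. Then $d_{u'}(S\setminus e')\ge|S|$, and $w_{u'}$ again supplies the extra factor. There are boundedly many terms of these two kinds.

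For the other $u'$ use Lemma~\ref{lem:sum}(a) with $H_{u'}=Z_{e'}\Delta_SF_{u'}$. If $e'\in U$ then $\Delta_UH_{u'}=0$. Otherwise $u'$ is not a vertex of the non-empty set $S\cup U$, so $\Delta_UH_{u'}\prec\ep^{|S|+1+|U|}$.

(b) With $e=vu$,
\[
Y-Y^\circ-\ep\sum_uw_uL_u=\sum_u\ep w_uX_e\big(\ep^{-1}\Delta_eF_u-X_eL_u\big)+\ep\sum_uw_u(X_e^2-1)L_u .
\]
The last sum is local by Lemma~\ref{lem:sum}(b), so $\ep$ times it is $\simeq0$. Apply $\Delta_S$ to the first sum, with $S$ a forest. If $u$ is not a vertex of $S$, then $S\cup e$ is a forest. These terms total $\prec\ep^{|S|+1}$ by the hypothesis and \eqref{eq:w}. Each of the boundedly many other terms is $\prec\ep^2\ep^{|S|-1}$ by locality.
\end{proof}

Lastly we need a law of large numbers. Let $\E_j$ denote integration over the variables $\omega_j,X_{j1},\dots,X_{jp}$ of site $j$, and put $\Pi_j=1-\E_j$.

\begin{lemma}\label{lem:avg}
(a) Let $F$ be local at $B$, and let $j_1,\dots,j_n$ be distinct sites that belong neither to $B$ nor to $S$. Then $\Pi_{j_1}\cdots\Pi_{j_n}\Delta_SF\prec\ep^{|S|+n}$.

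(b) Let $F_j$ be local at $j$, with $\E_jF_j-\bar F_j\prec\ep$ for some numbers $\bar F_j$. Let all $Y_j$ be local at one pattern $\mu$; the choice $Y_j=1$ is allowed. If the numbers $k_j$ satisfy $|k_j|\prec\ep^2$ and $\sum_j|k_j|\prec1$, then
\[
\sum_jk_jF_jY_j\simeq\sum_jk_j\bar F_jY_j .
\]
\end{lemma}

\begin{proof}
(a) Reveal the $p+1$ variables of site $j$ one by one. This writes $\Pi_jH$ as a sum of martingale differences $D_e$. Replacing $H$ by $\Delta_eH$ does not change $D_e$, so $\|D_e\|_q\le2\|\Delta_eH\|_q$. For $q\ge2$, Burkholder's inequality \cite{Burk} gives $\|\sum_eD_e\|_q^2\le c\sum_e\|D_e\|_q^2$. By iteration,
\[
\|\Pi_{j_1}\cdots\Pi_{j_n}\Delta_SF\|_q^2\le c\sum_{e_1,\dots,e_n}\|\Delta_{S\cup\{e_1,\dots,e_n\}}F\|_q^2,
\]
where $e_r$ is the tag or an edge at $j_r$. Suppose these edges reach exactly $l$ patterns outside $B$ and $S$. Each such pattern creates a component disjoint from $B$, and so does each tag. The term is therefore $\prec\ep^{2(|S|+n+l)}$. There are at most $cp^l=c\ep^{-2l}$ such terms.

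(b) Subtracting $\bar F_j$, we may assume $\bar F_j=0$. Fix a forest $S$ and put $H_j=\Delta_S(F_jY_j)$. The sites of $S$ contribute $\prec\ep^{|S|+2}$ to $\sum_jk_jH_j$, and we omit them from now on.

Expand $H_j$ by \eqref{eq:prod}. The terms with $U\ne\emptyset$ are $\prec\ep^{|S|+1}$, because $U$ does not meet $j$. For the remaining term, (a) gives
\[
\E_j[F_j\Delta_SY_j]=\E_jF_j\;\E_j\Delta_SY_j+\E_j[F_j\,\Pi_j\Delta_SY_j]\prec\ep^{|S|+1}.
\]
So $\E_jH_j\prec\ep^{|S|+1}$, and it remains to bound $\sum_jk_j\Pi_jH_j$.

In an even moment of order $q$, consider a term $\E\prod_r\Pi_{j_r}H_{j_r}$ in which $n$ indices occur only once. For each such index $j$, insert $1=\E_j+\Pi_j$ in all the other factors. The expectation vanishes unless at least one of them receives $\Pi_j$. Since $F_{j_r}Y_{j_r}$ is local at $\{j_r,\mu\}$, part (a) bounds the term by $\prec\ep^{q|S|+n}$. It has at most $(q+n)/2$ distinct indices. Hence $\prod_r|k_{j_r}|$, summed over the tuples with the same pattern of coincidences, is $\prec\ep^{q-n}$. The moment is thus $\prec\ep^{q(|S|+1)}$.
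\end{proof}

\subsection{Smooth gain function}\label{sec:smooth}

In this subsection both the network and the scheme have architecture $K$ and gain $g_\delta$. We split the field into signal and noise,
\begin{equation}\label{eq:split}
h_i(t)=\xi_i^0\hat M_i(t)+\ep\sum_{\mu=1}^pX_{i\mu}\,y_i^\mu(t),
\end{equation}
where
\[
\hat M_i(t)=\frac1A\sum_jK_{ij}\xi_j^0\sigma_j(t),\qquad y_i^\mu(t)=\frac1\ep\sum_jK_{ij}X_{j\mu}\sigma_j(t).
\]
The $y_i^\mu$ are the residual overlaps as seen from site $i$. The weights $\ep$, $K_{ij}/\ep$ and $R_{ij}(t,s)/\ep$ all satisfy \eqref{eq:w}.

We first show that $\sigma_i(t)$ and $h_i(t)$ are local at $i$, and that $y_i^\mu(t)$ is local at $\mu$. This is clear for $\sigma_i(0)$. Suppose it holds for all $\sigma_j(t)$. Lemma~\ref{lem:sum}(b) gives it for $y_i^\mu(t)$, and then for the noise term in \eqref{eq:split}. If $S$ has $n$ components, then $\Delta_S\hat M_i(t)\prec\ep^{|S|+n}$. Indeed, the summands with $j$ outside $S$ obey this bound and have total weight at most $\kappa/A$. The boundedly many others lose one factor $\ep$ but have weight $\prec\ep^2$. Hence $h_i(t)$ is local at $i$, and so is $\sigma_i(t+1)$ by Lemma~\ref{lem:chain}.

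The part of the field that will become Gaussian is
\[
\eta_j(t)=\ep\sum_\mu X_{j\mu}Z_{j\mu}y_j^\mu(t).
\]
It is also local at $j$. Write the solution of \eqref{eq:eff} as $\sigma_j^*(t)=\Phi_j^t(\zeta_j,\omega_j)$. By Lemma~\ref{lem:bounds} the function $\Phi_j^t$ is smooth, and it involves the noise only at times before $t$. We prove the following three statements by induction on $t\le T+1$:
\begin{gather}
\sigma_j(s)\simeq\Phi_j^s(\eta_j,\omega_j)\qquad(s\le t),\label{eq:H1}\\
y_i^\mu(s)\simeq\frac1\ep\sum_j\sum_{s'\le s}R_{ij}(s,s')\,X_{j\mu}Z_{j\mu}\sigma_j(s')\qquad(s<t),\label{eq:H2}\\
\E_j\psi(\eta_j,\omega_j)-\E\,\psi(\zeta_j,\omega_j)\prec\ep ,\label{eq:H3}
\end{gather}
where $\psi$ is any smooth function involving only times before $t$. They are trivial for $t=0$. Assume them for some $t\le T$.

\medskip\noindent\emph{Step 1: the residual overlaps.}
Let $\hat G_j(t,s)$ be the derivative of $\Phi_j^t$ in its $s$-th noise variable, evaluated at $(\eta_j,\omega_j)$. It is local at $j$. By \eqref{eq:H3}, $\E_j\hat G_j(t,s)-G_j(t,s)\prec\ep$. For $e=j\mu$, we obtain from \eqref{eq:H1}, (R1)--(R3) and Lemma~\ref{lem:cav}(a) that
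\[
\ep^{-1}\Delta_e\sigma_j(t)\simeq_eX_e\sum_{s<t}\hat G_j(t,s)\,y_j^\mu(s).
\]
Apply Lemma~\ref{lem:cav}(b) with $v=\mu$, and then Lemma~\ref{lem:avg}(b) to replace $\hat G$ by $G$. This gives
\[
y_i^\mu(t)\simeq\frac1\ep\sum_jK_{ij}X_{j\mu}Z_{j\mu}\sigma_j(t)+\sum_j\sum_{s<t}K_{ij}G_j(t,s)\,y_j^\mu(s).
\]
Inserting \eqref{eq:H2} and using $R=K+KGR$ proves \eqref{eq:H2} for $s=t$. By (R2) and Lemma~\ref{lem:cav}(a) it follows that, for $e=j\mu$ and $t'\le t$,
\begin{equation}\label{eq:dy}
\ep^{-1}\Delta_ey_i^\mu(t')\simeq_eX_e\sum_{s\le t'}pR_{ij}(t',s)\,\sigma_j(s).
\end{equation}

\medskip\noindent\emph{Step 2: the local field.}
By \eqref{eq:H1}, \eqref{eq:H3} and Lemma~\ref{lem:avg}(b), $\hat M_j(t)\simeq M_j(t)$. Apply Lemma~\ref{lem:cav}(b) with $v=j$ to the noise term in \eqref{eq:split}. Its hypothesis is \eqref{eq:dy} with $i=j$. Since $R_{jj}(t,t)=K_{jj}=0$, we obtain
\begin{equation}\label{eq:hfield}
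h_j(t)\simeq\xi_j^0M_j(t)+\eta_j(t)+\sum_{s<t}\Gamma_j(t,s)\,\Phi_j^s(\eta_j,\omega_j).
\end{equation}
Rule (R3) now gives \eqref{eq:H1} for $s=t+1$.

\medskip\noindent\emph{Step 3: the covariance.}
For $t_1,t_2\le t$ put $\hat V_i(t_1,t_2)=\ep^2\sum_\mu y_i^\mu(t_1)y_i^\mu(t_2)$. Inserting \eqref{eq:H2} for the first factor gives
\[
\hat V_i(t_1,t_2)-\sum_{j,s}R_{ij}(t_1,s)F_{j,s}\prec\ep,\qquad F_{j,s}=\ep\sum_\mu X_{j\mu}\big(Z_{j\mu}\sigma_j(s)\big)\,y_i^\mu(t_2).
\]
By Lemma~\ref{lem:sum}(b), $F_{j,s}$ is local at $j$. To compute $\E_jF_{j,s}$, write $y_i^\mu=Z_ey_i^\mu+\Delta_ey_i^\mu$ with $e=j\mu$. The first part does not contribute, since $X_e$ is centred. By \eqref{eq:dy}, the second part equals $\ep X_e\sum_{s'}pR_{ij}(t_2,s')Z_e\sigma_j(s')$ up to an error $\prec\ep^2$. Furthermore
\[
\E_j\big[X_e^2\,Z_e(\sigma_j(s)\sigma_j(s'))\big]=\E_j\big[Z_e(\sigma_j(s)\sigma_j(s'))\big],
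\]
and by locality, \eqref{eq:H1} and \eqref{eq:H3} this differs from $a_j(s,s')$ by $\prec\ep$. Hence
\[
\E_jF_{j,s}-\sum_{s'}a_j(s,s')\,pR_{ij}(t_2,s')\prec\ep .
\]
Lemma~\ref{lem:avg}(b) with $k_j=R_{ij}(t_1,s)$ now yields $\hat V_i(t_1,t_2)-V_i(t_1,t_2)\prec\ep$.

\medskip\noindent\emph{Step 4: the Gaussian limit.}
Put $\bar\eta_j(s)=\ep\sum_\mu X_{j\mu}\E_jy_j^\mu(s)$ for $s\le t$. Then
\[
\eta_j(s)-\bar\eta_j(s)=\ep\sum_\mu X_{j\mu}H_\mu,\qquad H_\mu=(Z_{j\mu}-\E_j)\,y_j^\mu(s).
\]
Locality and Lemma~\ref{lem:avg}(a) give $H_\mu\prec\ep$. Let $U$ be a non-empty set of edges at $j$. Then $\Delta_UH_\mu$ vanishes if $j\mu\in U$, and otherwise it is $\prec\ep^{|U|+1}$. So $\eta_j(s)-\bar\eta_j(s)\prec\ep$ by Lemma~\ref{lem:sum}(a).

Under $\E_j$, the vector $\bar\eta_j$ is a sum of $p$ independent centred vectors and is independent of $\omega_j$. Its covariance differs from $\hat V_j$ by $\prec\ep$, by Lemma~\ref{lem:avg}(a). By Step 3 it also differs from $V_j$ by $\prec\ep$. Replace the $X_{j\mu}$ in $\bar\eta_j$ one at a time by standard Gaussian variables, as in Lindeberg's proof of the central limit theorem. By Taylor's formula to third order, $\E_j\psi(\bar\eta_j,\omega_j)$ changes by at most
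\[
(2/\delta)^c\ep^3\sum_{\mu,s}|\E_jy_j^\mu(s)|^3\prec\ep .
\]
Finally, the Gaussian mean of $\psi$ is Lipschitz in the covariance, with a constant given by the second derivatives of $\psi$. This proves \eqref{eq:H3} for $t+1$ and completes the induction.

\medskip
From \eqref{eq:H1}, \eqref{eq:H3} and \eqref{eq:hfield} we get, for smooth $\phi_i$,
\begin{equation}\label{eq:smoothsite}
\E_i\phi_i(\omega_i,\sigma_i,h_i)-\E\,\phi_i(\omega_i,\sigma_i^*,h_i^*)\prec\ep .
\end{equation}
If $g$ itself has bounded derivatives, the argument applies without smoothing and with constants in place of $(2/\delta)^c$. This proves \eqref{eq:site}. Since $N\ge p/\kappa^3$, we may also apply Lemma~\ref{lem:avg}(b) with $k_i=1/N$ and obtain
\begin{equation}\label{eq:smoothavg}
\frac1N\sum_i\Big(\phi_i(\omega_i,\sigma_i,h_i)-\E\,\phi_i(\omega_i,\sigma_i^*,h_i^*)\Big)\prec\ep .
\end{equation}

\subsection{General gain function}

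We must show that changing a few neurons changes most fields only slightly. The changed neurons depend on the patterns, so the bound has to hold for all changes at once. Write $\|x\|=N^{-1}\sum_i|x_i|$.

\begin{lemma}\label{lem:damage}
Let $K$ be admissible. With probability at least $1-c/p$,
\[
\|Jx\|\le c\,\|x\|^{1/4}\qquad\text{for all }x\in[-1,1]^N .
\]
\end{lemma}

\begin{proof}
The condensed pattern contributes at most $(\kappa/A)\|x\|$, so we drop it from $J$. We use the Hanson--Wright inequality \cite{RV}. For a vector $X$ with independent centred components bounded by $A^{-1/2}$, and a matrix $H$ with zero diagonal, it states that
\[
\Pr\{|X^\top HX|>s\}\le2\exp\left[-\frac1c\min\left(\frac{s^2}{\|H\|_{\rm HS}^2},\frac s{\|H\|_{\rm op}}\right)\right],
\]
where the norms are the Hilbert--Schmidt and operator norms.

First let $x\in\{0,\pm1\}^N$ have $\theta N\ge1$ non-zero entries. There are at most $(2e/\theta)^{\theta N}\le e^{3\sqrt\theta N}$ such vectors. Let $I$ be the set of sites $i$ with $\sum_j|K_{ij}x_j|>\sqrt\theta$. By the bound on column sums, it has at most $\kappa\sqrt\theta N$ elements. The quantity $N\|Jx\|$ is the sum of two maxima of $v^\top Jx$. One is over sign vectors $v$ supported on $I$, the other over sign vectors supported on its complement.

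We have $v^\top Jx=X^\top HX$, where $H$ consists of $p$ diagonal blocks equal to $(v_iK_{ij}x_j)$. By \eqref{eq:A1}, $\|H\|_{\rm HS}^2\le\kappa^2\theta N$. The operator norm is at most the geometric mean of the largest absolute row and column sums. Take $s=L\theta^{1/4}N$ with $L\ge1$.

For $v$ supported on $I$ we have $\|H\|_{\rm op}\le\kappa$. The probability is then at most $2e^{-L\theta^{1/4}N/c}$, and there are at most $e^{(3+\kappa)\sqrt\theta N}$ pairs $(x,v)$. For $v$ supported on the complement we have $\|H\|_{\rm op}\le\sqrt\kappa\,\theta^{1/4}$. The probability is then at most $2e^{-LN/c}$, and there are at most $6^N$ pairs. For a large constant $L$, the union over all pairs and all $\theta$ has probability at most $4Ne^{-N^{3/4}}\le c/p$. This proves the bound on $\{0,\pm1\}^N$.

A general $x$ is the mean of a random vector $x'\in\{0,\pm1\}^N$ for which $\|x'\|$ has mean $\|x\|$. Convexity of $\|J\cdot\|$ and concavity of the fourth root extend the bound to $x$.
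\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $\sigma,h$ belong to the network with $\tilde K$ and $g$. Let $\sigma^\delta,h^\delta$ belong to the network with $K$ and $g_\delta$, with the same patterns and the same $\omega$. Smooth each $\phi_i$ on the scale $\delta$, which changes it by at most $c\delta$. Choose $\delta=p^{-\gamma_0}$, with $\gamma_0>0$ so small that the $L^1$ errors $(2/\delta)^c\ep$ in \eqref{eq:smoothsite} and \eqref{eq:smoothavg} are $O(\delta)$ for the functions used here. By \eqref{eq:smoothavg} and \eqref{eq:effdelta}, the left-hand side of \eqref{eq:main} is at most $c\delta$ when $\sigma^\delta,h^\delta$ are put in place of $\sigma,h$.

It remains to compare the two networks. Put $D_t=\E\|\sigma(t)-\sigma^\delta(t)\|$, so that $D_0=0$, and let $r\ge\delta$. By Lemma~\ref{lem:damage} and Markov's inequality, the expected fraction of sites with $|h_i(t)-h_i^\delta(t)|>r$ is at most
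\begin{equation}\label{eq:frac}
\rho+c/p+cD_t^{1/4}/r .
\end{equation}
At all other sites, \eqref{eq:moll} gives
\[
|\sigma_i(t+1)-\sigma_i^\delta(t+1)|\le g_\delta(h_i^\delta(t)+2r)-g_\delta(h_i^\delta(t)-2r).
\]
The right-hand side is a smooth function, uniformly in $r$. By Lemma~\ref{lem:bounds}, the effective field at time $t$ has a density bounded by $c$, given $\omega_i$ and the earlier noise. So by \eqref{eq:smoothsite} and \eqref{eq:moll} the right-hand side has mean at most $c(r+\delta)$. Choosing $r=(D_t+\delta)^{1/8}$, we obtain
\[
D_{t+1}\le c\,(D_t+\delta+\rho)^{1/8}.
\]
Hence $D_t$, $r$ and \eqref{eq:frac} are at most $c(\delta+\rho)^{8^{-T-1}}$ for all $t\le T$. Since the $\phi_i$ are bounded and Lipschitz, \eqref{eq:main} follows.
\end{proof}

\section{Concluding remarks}\label{sec:con}

The parallel dynamics of $Q$-Ising networks has been reduced, with proof, to the recursion \eqref{eq:eff}--\eqref{eq:close} for every admissible architecture. The diagonal blocks of the resolvent $R$ give the feedback, and its rows give the Gaussian noise. For homogeneous networks the loop weights fix the feedback kernel and the ancestor weights fix the noise covariance, as functions of the response and the correlation.

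The result concerns a fixed number of time steps. It does not decide whether the dynamics reaches the replica-symmetric fixed points discussed in \cite{BJS}. The exponent $\gamma$ given by the proof is small and decreases rapidly with $T$. For discontinuous gain functions we control averages over macroscopic sets of sites, whereas the estimate for a single site requires a smooth gain.

\appendix
\section*{Appendix: random dilution}

Let $\tilde K_{ij}=c_{ij}/C$ with $c_{ii}=0$. The pairs $(c_{ij},c_{ji})\in\{0,1\}^2$, $i<j$, are independent and identically distributed, and independent of everything else. Each $c_{ij}$ has mean $C/N$, and $\Pr\{c_{ji}=1\,|\,c_{ij}=1\}\to\tau$. We verify the hypotheses of the Corollary in probability. The Corollary can then be applied conditionally on the $c_{ij}$.

The row sums of $\tilde K$ and its weights $\ell_2(i)$ and $\lambda_{1,1}(i)$ are normalized binomial variables with variance $O(1/C)$. They converge in the mean to $1$, $\alpha\tau$ and $\alpha$. Every other weight has the form $pw_{ii}$, where $w$ is a product of $n\ge3$ factors $\tilde K$ or $\tilde K^\top$.

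Let $\nu>0$. By Hoeffding's inequality, with probability tending to one all row and column sums are $1+o(1)$. Likewise, all off-diagonal entries of a product of two factors are $(1+o(1))/N$, while the diagonal ones are $O(1/N)$. So $K=\tilde K$ is admissible. Splitting off two factors of $w$ gives $pw_{ii}\to\alpha\nu$ uniformly in $i$.

Let $\nu=0$. Call a row exceptional if its sum lies outside $[1/2,2]$, or if it has a non-zero entry in a column whose sum exceeds $2$. By the Chernoff bound, the fraction $\rho$ of exceptional rows has mean $O(Ce^{-C/c})$. Replace each exceptional row $i$ by one with entries $1/C$ in the columns $i+1,\dots,i+\lfloor C\rfloor$ modulo $N$, and zeros elsewhere. The resulting matrix $K$ has column sums at most $3$ and is admissible. Its walks of bounded length through exceptional sites contribute $O(\rho)$ to the site average of any weight. The limits of the row sums, of $\ell_2$ and of $\lambda_{1,1}$ are therefore unchanged.

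The remaining weights are non-negative, so it suffices to show that $p\,\E w_{ii}\to0$ for $\tilde K$. Group the closed walks of length $n$ from $i$ by their shape. A shape with $k$ distinct sites and $l\ge k-1$ distinct unordered pairs contributes at most
\[
p\,C^{-n}N^{k-1}\Big(\frac CN\Big)^{l}=\frac pC\;C^{k-n}\Big(\frac CN\Big)^{l-k+1}.
\]
If $k<n$, this tends to zero because $C\to\infty$. If $k=n\ge3$, the walk is a cycle, so $l=n$, and it tends to zero because $C/N\to0$.

\begin{thebibliography}{99}
\bibitem{DGZ} B.~Derrida, E.~Gardner and A.~Zippelius, \emph{Europhys. Lett.} \textbf{4} (1987) 167.
\bibitem{DKM} E.~Domany, W.~Kinzel and R.~Meir, \emph{J. Phys. A} \textbf{22} (1989) 2081.
\bibitem{BJS} D.~Boll\'e, G.~Jongen and G.~M.~Shim, $Q$-Ising neural network dynamics: a comparative review of various architectures, arXiv preprint (July 1999).
\bibitem{BBV} D.~Boll\'e, J.~Busquets Blanco and T.~Verbeiren, The signal-to-noise analysis of the Little-Hopfield model revisited, arXiv:cond-mat/0307499.
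\bibitem{BEV} D.~Boll\'e, R.~Erichsen Jr.\ and T.~Verbeiren, Synchronous versus sequential updating in the three-state Ising neural network with variable dilution, arXiv:cond-mat/0507444.
\bibitem{GDM} E.~Gardner, B.~Derrida and P.~Mottishaw, \emph{J. Physique} \textbf{48} (1987) 741.
\bibitem{Coolen} A.~C.~C.~Coolen, Statistical mechanics of recurrent neural networks II. Dynamics, arXiv:cond-mat/0006011.
\bibitem{CG} A.~Canning and E.~Gardner, \emph{J. Phys. A} \textbf{21} (1988) 3275.
\bibitem{OT} D.~O'Kane and A.~Treves, \emph{J. Phys. A} \textbf{25} (1992) 5055.
\bibitem{KP} J.~Koml\'os and R.~Paturi, \emph{J. Comput. System Sci.} \textbf{47} (1993) 350.
\bibitem{LV} M.~L\"owe and F.~Vermet, Capacity of an associative memory model on random graph architectures, arXiv:1303.4542.
\bibitem{Bolt} E.~Bolthausen, \emph{Commun. Math. Phys.} \textbf{325} (2014) 333.
\bibitem{BM} M.~Bayati and A.~Montanari, The dynamics of message passing on dense graphs, with applications to compressed sensing, arXiv:1001.3448.
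\bibitem{CCM} M.~Celentano, C.~Cheng and A.~Montanari, The high-dimensional asymptotics of first order methods with random data, arXiv:2112.07572.
\bibitem{Han} Q.~Han, Entrywise dynamics and universality of general first order methods, arXiv:2406.19061.
\bibitem{Hachem} W.~Hachem, Approximate message passing for sparse matrices with application to the equilibria of large ecological Lotka--Volterra systems, \emph{Stochastic Process. Appl.} (2024).
\bibitem{Yang} G.~Yang, Tensor programs III: neural matrix laws, arXiv:2009.10685.
\bibitem{RTA} K.~R.~R.~Ranasinghe, T.~Takahashi and G.~T.~F.~de Abreu, On the state evolution of approximate message passing with discontinuous denoisers, arXiv:2610.08256.
\bibitem{GJKP} N.~Gorini, C.~Jones, D.~Kunisky and L.~Pesenti, Universality of first-order methods on random and deterministic matrices, arXiv:2604.11729.
\bibitem{Clark} D.~G.~Clark, Transient dynamics of associative memory models, arXiv:2506.05303.
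\bibitem{CL} W.-K.~Chen and W.-K.~Lam, Universality of approximate message passing algorithms, \emph{Electron. J. Probab.} \textbf{26} (2021).
\bibitem{EKYY} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin, \emph{Electron. J. Probab.} \textbf{18} (2013), no.~59.
\bibitem{Burk} D.~L.~Burkholder, \emph{Ann. Probab.} \textbf{1} (1973) 19.
\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Electron. Commun. Probab.} \textbf{18} (2013), no.~82.
\end{thebibliography}

\end{document}
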